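\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}
\newcommand{\n}{\nabla}
\newcommand{\hn}{\hat\nabla}
\newcommand{\del}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
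\newcommand{\Rm}{\overline{\mathrm{Rm}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Convergence of constrained inverse curvature flows]{A sharp convergence criterion for locally constrained inverse curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scheuer and Xia proved that their locally constrained inverse curvature flow deforms admissible graphs in a warped product into slices if the warping factor is convex. We show that, over any closed fibre and for any curvature function whose cone is not the positive cone, the flow converges for all admissible graphs if and only if the warping factor is convex. For an arbitrary increasing warping factor we prove convergence under a first order condition on the initial graph. In the hemisphere this replaces convexity of the hypersurface by the inequality $u+\cos r\geq 1$, whose constant is optimal. Our construction of singular solutions also applies to the inverse mean curvature flow and to the flow of Brendle, Guan and Li.
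\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(\cS,\s)$ be a closed, connected Riemannian manifold of dimension $n\geq2$, and consider
\[N=(a,b)\times\cS,\qquad \bar g=dr^2+\la^2(r)\s,\]
where $\la$ is smooth and, throughout the paper,
\[\la>0,\qquad \la'>0.\]
We study hypersurfaces $M_t\subset N$ which start from a smooth graph $M_0=\{(r_0(y),y)\colon y\in\cS\}$ and move by
\begin{equation}\label{flow}
\dot x=\left(\frac nF-\frac u{\la'(r)}\right)\nu .
\end{equation}
Here $\nu$ is the outward unit normal, $u=\bar g(\la\del_r,\nu)$ is the support function, and $F$ is a function of the principal curvatures of the following kind.

\begin{assum}\label{F}
The set $\G\subset\R^n$ is an open, convex, symmetric cone which contains the positive cone $\G_+$. The function $F\in C^\infty(\G)\cap C^0(\bar\G)$ is symmetric, concave and $1$-homogeneous. It is positive and has positive partial derivatives in $\G$, it vanishes on $\del\G$, and $F(1,\dots,1)=n$.
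\end{assum}

A hypersurface is \emph{admissible} if its principal curvatures lie in $\G$. We say that \emph{the flow converges} if it exists for all $t\geq0$ as a family of admissible graphs and the graph functions tend to a constant, exponentially fast in every $C^k$-norm. Our aim is to decide when this happens. We first recall what is known.

Inverse curvature flows of star-shaped hypersurfaces go back to Gerhardt \cite{Ger90} and Urbas \cite{Urb}. They were carried over to warped products with $\la''\geq0$ in \cite{Sch13,Sch17,Zhou}, and to convex hypersurfaces of the sphere in \cite{MS}. Local constraints were introduced by Guan and Li \cite{GL}, and for inverse flows by Brendle, Guan and Li \cite{BGL}; see \cite{HL,HLW} for applications to geometric inequalities. The flow \eqref{flow} is due to Scheuer and Xia \cite{SX}. For $\cS=\bbS^n$ they proved smooth convergence to a slice in two situations:
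\begin{itemize}
\item $\la''\geq0$, and $M_0$ is any admissible graph \cite[Thm.~1.3]{SX};
\item $N$ is the hemisphere, $M_0$ is strictly convex and $F=nH_k/H_{k-1}$, where $H_k$ is the normalized $k$-th elementary symmetric polynomial \cite[Thm.~1.1]{SX}.
\end{itemize}
A locally constrained flow in the sphere with $F$ a multiple of $H_k^{1/k}$ was later treated by Ding and Li \cite{DL}. Blow-up examples are known for two related flows: see V\'etois \cite{Vet} for the Guan--Li flow in warped products, and Luo, Wei and Zhou \cite[App.~A]{LWZ} for a fully nonlinear flow of convex hypersurfaces in the sphere.

It is pointed out in \cite[Rem.~1.4]{SX} that $\la''\geq0$ enters only through the lower bound for $F$. We are not aware of earlier work which decides whether this hypothesis, or the convexity of $M_0$ in the hemisphere, can be dropped. Our main result is that $\la''\geq0$ is exactly the right condition.

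\begin{thm}\label{main}
Let $F$ satisfy Assumption \ref{F} with $\G\neq\G_+$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $\la''\geq0$ on $(a,b)$.
\item[(ii)] For every admissible initial graph, the flow \eqref{flow} exists for all times.
\item[(iii)] For every admissible initial graph, the flow \eqref{flow} converges.
\end{enumerate}
The implication from \textup{(i)} to \textup{(iii)} also holds if $\G=\G_+$.
\end{thm}

No assumption is made on the curvature of $\cS$. The equivalence covers the mean curvature and, for all $k<n$, the functions $nH_k/H_{k-1}$ and $nH_k^{1/k}$.

If $\la''$ is negative somewhere, one must therefore restrict the initial data. It is enough to restrict their first derivatives.

\begin{thm}\label{small}
For every compact interval $I\subset(a,b)$ there is $\de_0=\de_0(N,I)>0$ with the following property. Let $F$ satisfy Assumption \ref{F} and let $M_0\subset I\times\cS$ be an admissible graph with
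\begin{equation}\label{osc}
\max r_0-\min r_0\leq\de_0\min_{M_0}u .
\end{equation}
Then the flow \eqref{flow} converges.
\end{thm}

In the hemisphere, where $\cS=\bbS^n$ and $\la=\sin r$ on $(0,\pi/2)$, we find an explicit condition. Recall that $F$ is \emph{inverse concave} if $1/F(\ka_1^{-1},\dots,\ka_n^{-1})$ is concave on $\G_+$.

\begin{thm}\label{sphere}
Let $N$ be the hemisphere, let $F$ satisfy Assumption \ref{F} and let $M_0$ be an admissible graph. The flow \eqref{flow} converges in each of the following cases:
\begin{enumerate}
\item[(a)] $u+\cos r\geq1$ on $M_0$;
\item[(b)] $M_0$ is strictly convex and $F$ is inverse concave;
\item[(c)] $\G=\G_+$.
\end{enumerate}
If $\G\neq\G_+$, then the constant $1$ in \textup{(a)} cannot be replaced by any smaller one.
\end{thm}

Condition (a) says that the cosine of the angle between $\nu$ and $\del_r$ is at least $\tan(r/2)$. It involves no convexity. Case (b) contains \cite[Thm.~1.1]{SX}, because the quotients are inverse concave \cite{And}; this case is a short step from the estimates in \cite{SX}.

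The necessity statements come from a construction which works for all flows of the form
\begin{equation}\label{genflow}
\dot x=\left(\frac{\alpha(r)}F-\beta(r)u\right)\nu,\qquad \alpha,\beta\in C^\infty((a,b)),\quad\alpha>0 .
\end{equation}
Besides \eqref{flow}, these include the unconstrained inverse curvature flow ($\alpha=1$, $\beta=0$) and the flow of \cite{BGL} ($\alpha=n\la'$, $\beta=1$).

\begin{thm}\label{singular}
Let $F$ satisfy Assumption \ref{F} with $\G\neq\G_+$, and suppose that $\la''(r_*)<0$ for some $r_*\in(a,b)$. For every $\e>0$ there is a smooth admissible graph $M_0\subset[r_*,r_*+\e]\times\cS$ from which \eqref{genflow} has no smooth solution by admissible graphs on the time interval $[0,\e]$. In the case of \eqref{flow}, the gradient and the curvature remain bounded up to the singular time, and the infimum of $F$ up to that time is zero.
\end{thm}

For instance, the inverse mean curvature flow in the sphere can break down arbitrarily soon for star-shaped, mean convex data which are uniformly close to a small geodesic sphere.

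The idea is as follows. We attach many thin spikes to a slice. Their catenoid-like feet use up almost all the curvature of the slice, so that $F$ is close to zero on most of the region between them. The flow pushes this region outwards, where $\la'$ is smaller and not enough curvature is left to carry the spikes. The picture is reminiscent of the doubling constructions of Kapouleas \cite{Kap} and of the mean convex handles of Lawson and Michelsohn \cite{LM}, but we use only explicit barriers. Their main ingredients are a ball packing of $\cS$ and a Monge--Amp\`ere correction on the gaps of the packing.

\begin{rem}
The cone $\G_+$ has to be excluded in Theorems \ref{main} and \ref{singular}, by Theorem \ref{sphere}(c) and Corollary \ref{poscone}. We do not characterize the warping factors for which all data converge when $\G=\G_+$. Nor do we know whether inverse concavity is needed in Theorem \ref{sphere}(b).
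\end{rem}

The same hypersurfaces show that the area bound of \cite[Cor.~1.9]{SX} characterizes convex warping factors as well.

\begin{cor}\label{area}
The inequality $|M|\leq|\cS|\,\la(\max_Mr)^n$ holds for all graphs $M\subset N$ of positive mean curvature if and only if $\la''\geq0$.
\end{cor}

Sections \ref{sec:not} and \ref{sec:ev} contain notation and evolution equations. The a priori estimates are proved in Sections \ref{sec:grad}--\ref{sec:speed}. Section \ref{sec:sing}, which depends only on Section \ref{sec:not}, contains the construction of the singular solutions. The theorems are deduced in Section \ref{sec:pf} and Corollary \ref{area} in Section \ref{sec:area}.

\section{Notation and conventions}\label{sec:not}

\subsection{Graphs in warped products}
We use the sign conventions of \cite{SX}. Thus $\Rm(X,Y,Y,X)$ is the ambient sectional curvature for orthonormal $X,Y$, and slices have positive principal curvatures. We write $g$, $\n$, $h_{ij}$, $A$ and $\ka_1\leq\dots\leq\ka_n$ for the induced metric, its connection, the second fundamental form, the Weingarten map and the principal curvatures. Let $\Phi(r)$ be a primitive of $\la$. Then $\bar\n\Phi=\la\del_r$ and $\bar\n^2\Phi=\la'\bar g$, so on every hypersurface
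\begin{equation}\label{Phi}
|\n\Phi|^2=\la^2-u^2,\qquad \Phi_{;ij}=\la'g_{ij}-uh_{ij},\qquad \n u=A(\n\Phi).
\end{equation}

We also use the coordinate $z$ with $dz=dr/\la$. Functions of $r$ are regarded as functions of $z$, and we put
\[\om(z)=\la'(r(z)),\qquad\text{so that}\quad \frac{d\om}{dz}=\la\la''.\]
Let $\hn$ and $\hat\Delta$ be the connection and the Laplacian of $\s$. For a graph $z=\p(y)$ put $v=(1+|\hn\p|^2)^{1/2}$, and let $k[\p]=(k_1,\dots,k_n)$ be the eigenvalues of
\begin{equation}\label{k}
\om(\p)(\s+d\p\otimes d\p)-\hn^2\p\quad\text{with respect to}\quad\s+d\p\otimes d\p .
\end{equation}
Then $u=\la/v$ and the principal curvatures are $k_i/(\la v)$, cf.\ \cite[Sect.~2]{SX}. Hence the graph is admissible if and only if $k[\p]\in\G$, and \eqref{genflow} is equivalent to
\begin{equation}\label{scalar}
\del_t\p=\frac{\alpha(\p)v^2}{F(k[\p])}-\beta(\p).
\end{equation}
This equation is parabolic at admissible functions. We let $[0,T^*)$ be the maximal interval on which it has a smooth admissible solution.

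The flow \eqref{flow} corresponds to $\alpha=n$ and $\beta=1/\om$. In that case $\del_t\p\leq0$ at a spatial maximum and $\del_t\p\geq0$ at a spatial minimum. Therefore
\begin{equation}\label{barriers}
\max_{M_t}r\ \text{ is nonincreasing},\qquad\min_{M_t}r\ \text{ is nondecreasing}.
\end{equation}

\subsection{Curvature functions}
Let $F^{ij}$ and $F^{ij,kl}$ be the derivatives of $F$ with respect to $h_{ij}$, and let $(e_i)$ be the tangent frame to which the indices refer. We abbreviate
\[\cT=F^{ij}g_{ij},\qquad Q=F^{ij}h_{ik}h^k_j,\qquad\cK=F^{ij}\,\Rm(e_i,\nu,\nu,e_j).\]
Concavity, homogeneity and the Cauchy--Schwarz inequality give
\begin{equation}\label{Fbasic}
F\leq H,\qquad\cT\geq n,\qquad Q\geq F^2/\cT,
\end{equation}
where $H=\sum\ka_i$. In particular $H>0$ on $\G$. Since $\G$ is an open convex cone, $\G+\bar\G_+\subset\G$. In an orthonormal principal frame, $F^{11}\geq\dots\geq F^{nn}$, and for symmetric $(\eta_{kl})$
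\begin{equation}\label{concave}
F^{kl,rs}\eta_{kl}\eta_{rs}\leq-2\sum_{i\colon\ka_i<\ka_n}\frac{F^{ii}-F^{nn}}{\ka_n-\ka_i}\,\eta_{in}^2 ,
\end{equation}
see \cite[Lemma~2.1.14]{Ger06}.

\section{Evolution equations}\label{sec:ev}

In Sections \ref{sec:ev}--\ref{sec:speed} we consider a solution of \eqref{flow} on $[0,T^*)$, with $F$ as in Assumption \ref{F}. Let $I\subset(a,b)$ be a compact interval containing the range of $r_0$. By \eqref{barriers} the flow stays in $I\times\cS$. In this section and the next, constants depend only on $N$ and $I$; for example $|\cK|\leq C\cT$. We put
\begin{gather*}
\cF=\frac nF-\frac u{\la'},\qquad \cL=\del_t-\frac n{F^2}F^{ij}\n^2_{ij}-\frac1{\la'}\ip{\n\Phi}{\n\,\cdot\,},\\
V=\frac n{F^2}(Q+\cK)-1+\frac{\la''u^2}{\la\la'^2}.
\end{gather*}

\begin{lemma}
Along \eqref{flow},
\begin{align}
\cL\Phi&=\frac{2nu}F-\frac{n\la'\cT}{F^2}-\frac{\la^2}{\la'},\label{evPhi}\\
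\cL u&=\frac{nu}{F^2}\left(Q+\cK+\frac{\la''}\la\cT\right)-u-\frac{\la''(\la^2-u^2)}{\la\la'^2}\,u,\label{evu}\\
\cL\cF&=V\cF,\label{evF}\\
\cL h^j_i&=-\frac{2n}{F^3}F_{;i}{F_;}^j+\frac n{F^2}F^{kl,rs}h_{kl;i}{h_{rs;}}^j+\frac{nQ}{F^2}h^j_i-\frac{2n}Fh^j_kh^k_i+E^j_i,\label{evh}
\end{align}
where $|E|\leq C(1+|A|)(1+\cT/F^2)$.
\end{lemma}

\begin{proof}
Equation \eqref{evPhi} follows from $\del_t\Phi=u\cF$ and \eqref{Phi}. The evolution equations of $u$ and $h^j_i$ are computed in \cite[Lemmas~3.2 and 3.3]{SX}. That computation uses the warped structure only through $\bar\n^2\Phi=\la'\bar g$, so it holds for every fibre. It gives \eqref{evh}, once the remaining terms are estimated by means of $|\n u|\leq\la|A|$ and $1/F\leq1+\cT/F^2$. It gives \eqref{evu} with $F^{ij}\Rm(\nu,e_i,\n\Phi,e_j)$ in place of $u(\cK+\la''\cT/\la)$. These two expressions agree, because $\n\Phi=\bar\n\Phi-u\nu$ and $\Rm(X,Y)\bar\n\Phi=(X\la')Y-(Y\la')X$. Finally, \eqref{evF} follows from the variation formulas
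\[\del_tF=-F^{ij}\cF_{;ij}-(Q+\cK)\cF,\quad\del_tu=\la'\cF-\ip{\n\Phi}{\n\cF},\quad\del_t\la'=\frac{\la''u}\la\cF.\qedhere\]
\end{proof}

Thus $\cL-V$ is the linearization of the flow. For every constant $\Phi_0\in\R$ we obtain
\begin{align}
(\cL-V)u&=\frac{\la''u}\la\left(\frac{n\cT}{F^2}-\frac{\la^2}{\la'^2}\right),\label{Ju}\\
(\cL-V)(\Phi_0-\Phi)&=\frac n{F^2}\bigl(\la'\cT+(\Phi-\Phi_0)(Q+\cK)\bigr)-\frac{2nu}F+O(1),\label{JPhi}
\end{align}
where the bound on the last term also depends on $\Phi_0$.

\section{Gradient estimates}\label{sec:grad}

The following version of \cite[Prop.~5.1]{SX} holds for every fibre. We will need its linear dependence on the initial data.

\begin{prop}\label{grad}
There is $c_0=c_0(N,I)>0$ such that $u\geq c_0\min_{M_0}u$ along the flow.
\end{prop}

\begin{proof}
Let $W=\log u-K\Phi$ with $K$ large. By \eqref{evPhi}, \eqref{evu} and $\cT\geq n$,
\begin{align*}
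\cL W&\geq\frac{n\cT}{F^2}(K\la'-C)-\frac{2Knu}F+\frac{K\la^2}{\la'}-C\\
&\geq K\left(\frac{n^2\la'}{2F^2}-\frac{2nu}F+\frac{\la^2}{\la'}\right)-C\geq K\,\frac{\la^2-2u^2}{\la'}-C .
\end{align*}
Fix $K=K(N,I)$ such that this is positive wherever $u\leq\la/2$. Then a minimum of $W$ over a time interval $[0,t]$ is attained either initially or at a point where $u>\la/2$. Hence
\[u\geq e^{-K\osc_I\Phi}\min\Bigl\{\min_{M_0}u,\ \tfrac12\min_I\la\Bigr\}.\]
The claim follows since $\min_{M_0}u\leq\max_I\la$.
\end{proof}

\section{Preserved conditions in the sphere}\label{sec:pres}

In the hemisphere we have $\la''=-\la$ and $\cK=\cT$, and we take $\Phi=1-\la'$.

\begin{prop}\label{pres}
Let $N$ be the hemisphere and suppose that $w=u+\la'-1$ is nonnegative on $M_0$. Then for every $t_0\in(0,T^*)$ the function $w$ has a positive lower bound on $[t_0,T^*)$.
\end{prop}

\begin{proof}
Since $w=u-\Phi$, equations \eqref{evPhi} and \eqref{evu} give
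\[\cL w=\frac{nQu}{F^2}+\frac{n\la'\cT}{F^2}-\frac{2nu}F-u+\frac{\la^2}{\la'}+\frac{(\la^2-u^2)u}{\la'^2}.\]
Put $\tau=n/\cT\in(0,1]$. By \eqref{Fbasic} the first term is at least $\tau u$. Completing the square in $1/F$ shows that the next two add up to at least $-\tau u^2/\la'$. Therefore
\[\cL w\geq(1-\tau)\left(\frac{u^2}{\la'}-u\right)+\frac{(\la^2-u^2)(u+\la')}{\la'^2}\geq-u+\frac{(\la^2-u^2)(1+w)}{\la'^2}.\]
From $\la^2+\la'^2=1$ we get $\la^2-u^2=2u\la'-w(2+w)$. So wherever $|w|\leq u\la'/6$,
\[\cL w\geq-u+\frac32\cdot\frac56\cdot\frac u{\la'}\geq\frac u4 .\]
By \eqref{barriers} and Proposition \ref{grad}, $u$ and $\la'$ have positive lower bounds. The maximum principle yields $w\geq c\min\{t,1\}$ for some $c>0$.
\end{proof}

For convex data we quote \cite[Prop.~6.1]{SX}.

\begin{prop}\label{conv}
Let $N$ be the hemisphere and let $F$ be inverse concave. If $M_0$ is strictly convex, then so is $M_t$ for all $t<T^*$.
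\end{prop}

\section{Bounds on the curvature and the speed}\label{sec:speed}

From now on constants may also depend on $M_0$, but not on time.

\subsection{The curvature}
The next proof follows \cite[Prop.~7.6]{SX}. We include it because we need to know that it uses neither the sign of $\la''$ nor any bound on $F$.

\begin{prop}\label{Abound}
There is a constant $C$ such that $|A|\leq C$ on $[0,T^*)$.
\end{prop}

\begin{proof}
Since $H>0$, we have $|A|\leq C\ka_n$. Let $u_*=\frac12\inf u$, which is positive by Proposition \ref{grad}, and put
\[W=\log\ka_n-\log(u-u_*)+K\Phi,\qquad K\geq1.\]
Suppose that the maximum of $W$ over a time interval $[0,t]$ is attained at a positive time, at a point where $\ka_n\geq1$. We work there in an orthonormal principal frame. As usual we may compute with $h^n_n$ in place of $\ka_n$. Put
\[X_i=\frac{h_{nn;i}}{\ka_n},\qquad Y_i=\frac{u_{;i}}{u-u_*}=\frac{\ka_i\Phi_{;i}}{u-u_*}.\]
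Then $X_i=Y_i-K\Phi_{;i}$, and so
\begin{equation}\label{XY}
X_i^2-Y_i^2\leq CK(K+|\ka_i|).
\end{equation}
By \eqref{evPhi}, \eqref{evu} and \eqref{evh},
\begin{equation}\label{LW}
0\leq\cL W\leq\frac{nZ}{F^2}-\frac{2n}F(\ka_n-Ku)+C\left(1+\frac\cT{F^2}\right)-K\left(\frac{n\la'\cT}{F^2}+\frac{\la^2}{\la'}\right),
\end{equation}
where, with $c=u_*/\max_I\la$,
\[Z=\ka_n^{-1}F^{kl,rs}h_{kl;n}h_{rs;n}+\sum_iF^{ii}(X_i^2-Y_i^2)-cQ .\]
The constants $C$ do not depend on $K$. We claim that $Z\leq C\cT$ once $\ka_n$ is large in terms of $K$.

If $|\ka_i|>\ka_n/4$, then $F^{ii}(X_i^2-Y_i^2)\leq\frac c2F^{ii}\ka_i^2$ by \eqref{XY}. If $|\ka_i|\leq\ka_n/4$, we use the $i$-th term of \eqref{concave} and the Codazzi equation $h_{in;n}=h_{nn;i}+O(1)$:
\[-\frac2{\ka_n}\,\frac{F^{ii}-F^{nn}}{\ka_n-\ka_i}\,h_{in;n}^2\leq-\frac85(F^{ii}-F^{nn})\frac{h_{in;n}^2}{\ka_n^2}\leq-(F^{ii}-F^{nn})X_i^2+CF^{ii}.\]
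Adding $F^{ii}(X_i^2-Y_i^2)$ gives at most $F^{nn}(X_i^2-Y_i^2)+CF^{ii}$. By \eqref{XY}, the sum over these $i$ is at most $\frac c2F^{nn}\ka_n^2+C\cT$. This proves the claim.

Now fix $K$ so large that the last term of \eqref{LW} dominates the terms of size $C(1+\cT/F^2)$. Then \eqref{LW} is impossible for large $\ka_n$. Hence $W$ is bounded from above.
\end{proof}

We reduce the lower bound for $F$ to the existence of a positive supersolution of the linearized flow.

\begin{lemma}\label{super}
Let $t_0\in[0,T^*)$ and let $w$ be a smooth function along the flow on $[t_0,T^*)$ with $C^{-1}\leq w\leq C$. Suppose that, for some $\e>0$, we have $(\cL-V)w\geq0$ wherever $F\leq\e$. Then $F$ has a positive lower bound on $[0,T^*)$.
\end{lemma}

\begin{proof}
By \eqref{evF}, the quotient $P=\cF/w$ satisfies
\[\cL P=\frac{2n}{F^2w}F^{ij}w_{;i}P_{;j}-\frac Pw(\cL-V)w .\]
Where $P\geq Cn/\e$ we have $F\leq\e$, so the last term is nonpositive. By the maximum principle $P$ is bounded from above, and hence so is $n/F=wP+u/\la'$.
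\end{proof}

\subsection{The spherical case}

\begin{prop}\label{Fsphere}
In each of the cases \textup{(a)--(c)} of Theorem \ref{sphere}, $F$ has a positive lower bound on $[0,T^*)$.
\end{prop}

\begin{proof}
In case (a) take $w=u-\Phi$, which has a positive lower bound on $[t_0,T^*)$ by Proposition \ref{pres}. Adding \eqref{Ju} and \eqref{JPhi}, and using $\la'+\Phi=1$, we get
\[(\cL-V)w\geq\frac n{F^2}\bigl((1-u)\cT+\Phi Q\bigr)-\frac{2nu}F-C .\]
Since $u\leq\sin(\max r_0)<1$ and $\cT\geq n$, this is positive for small $F$. So Lemma \ref{super} applies.

In cases (b) and (c) all $M_t$ are strictly convex, by Proposition \ref{conv} and by admissibility respectively. Hence $Q\leq\ka_nF\leq CF$ by Proposition \ref{Abound}. As in \cite{MS} and \cite[Lemma~7.2]{SX}, we use $w=\la'-\theta$ with $\theta=\frac12\cos(\max r_0)$. By \eqref{JPhi},
\[(\cL-V)w\geq\frac n{F^2}(\theta\cT-wQ)-\frac{2nu}F-C\geq\frac{n^2\theta}{F^2}-\frac CF-C,\]
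and Lemma \ref{super} applies again.
\end{proof}

\subsection{The general case}

\begin{prop}\label{Fgeneral}
There is $\de_0=\de_0(N,I)>0$ such that $F$ has a positive lower bound on $[0,T^*)$ if either $\la''\geq0$ on $I$ or \eqref{osc} holds.
\end{prop}

\begin{proof}
If $\la''\geq0$, then \eqref{Ju} and $\cT\geq n$ show that $(\cL-V)u\geq0$ wherever $F\leq n\la'/\la$. So we can take $w=u$ in Lemma \ref{super}.

For general $\la$, let $\Phi_0=\min_{M_0}\Phi$ and $w=u-K(\Phi-\Phi_0)$. Wherever $w\geq0$ we have $0\leq K(\Phi-\Phi_0)\leq\la$. There \eqref{Ju} and \eqref{JPhi} give
\[(\cL-V)w\geq\frac{n\cT}{F^2}(K\la'-C_1)-CK\left(1+\frac1F\right),\qquad C_1=C_1(N,I).\]
Fix $K=K(N,I)\geq1$ with $K\la'\geq C_1+1$ on $I$, and put $\de_0=c_0/(2K\max_I\la)$. By \eqref{barriers}, \eqref{osc} and Proposition \ref{grad},
\[K(\Phi-\Phi_0)\leq\tfrac12c_0\min_{M_0}u\leq\tfrac12u\]
along the flow. Thus $w\geq u/2$, and Lemma \ref{super} applies.
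\end{proof}

\section{Finite time singularities}\label{sec:sing}

In this section $\G\neq\G_+$, $\la''(r_*)<0$, and we consider the flow \eqref{genflow}. The open cone $\G$ then contains a vector with a negative entry. Raising the other entries and using $H>0$ on $\G$, we find that
\[\mu=\sup\{m\colon(-m,1,\dots,1)\in\G\}\in(0,n-1].\]
For $\ell>0$ we have
\begin{equation}\label{cone}
(k,\ell,\dots,\ell)\in\G\iff k+\mu\ell>0,\qquad F(-\mu\ell,\ell,\dots,\ell)=0 .
\end{equation}

\subsection{Two lemmas on the fibre}
In this subsection constants depend only on $(\cS,\s)$. The first lemma is the familiar measure estimate for porous sets, and the second rests on Alexandrov's maximum principle.

\begin{lemma}\label{packing}
There is $\gamma\in(0,1]$ such that for all small $R>0$ there are finitely many geodesic balls $B_i=B(p_i,R_i)\subset\cS$ with disjoint closures and $R^2\leq R_i\leq R$, for which
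\[E=\cS\setminus\bigcup_iB\bigl(p_i,(1-R)R_i\bigr)\]
has volume $|E|\leq CR^\gamma$.
\end{lemma}

\begin{proof}
For $j=0,1,\dots,\lfloor\log_2(1/R)\rfloor$ in turn, choose a maximal family of closed balls of radius $2^{-j}R$ which are disjoint from each other and from all balls chosen before. Let $U$ be the union of the corresponding open balls. By maximality, for each such $j$ and each $p\in\cS$, the closed ball $\bar B(p,2^{-j}R)$ meets a chosen ball of radius at least $2^{-j}R$. Hence $B(p,3\cdot2^{-j}R)\cap U$ contains a ball of radius $2^{-j}R$.

Cover $\cS$ by finitely many fixed coordinate cubes. By the above, there is an integer $d$, independent of $R$, such that every dyadic subcube of side length $\ell\in[CR^2,R]$ contains a dyadic cube of side length $2^{-d}\ell$ which lies in $U$. We discard this cube and repeat the argument with the remaining cubes of side length $2^{-d}\ell$. This can be done at least $d^{-1}\log_2(1/R)-C$ times, and each time the remaining volume is multiplied by $1-2^{-dn}$. So $|\cS\setminus U|\leq CR^\gamma$ for some $\gamma\in(0,1]$. The shells $B_i\setminus B(p_i,(1-R)R_i)$ have total volume at most $CR$.
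\end{proof}

\begin{lemma}\label{corrector}
Let $\vartheta>0$ and let $E\subset\cS$ be compact with $|E|\leq\vartheta^n$. Then there is $w\in C^\infty(\cS)$ with
\[|w|+|\hn w|\leq C\vartheta\quad\text{and}\quad\hn^2w\geq-C\vartheta\s\quad\text{on }\cS,\qquad\hat\Delta w\geq1-C\vartheta\quad\text{on }E.\]
\end{lemma}

\begin{proof}
Fix finitely many charts, each containing the closed Euclidean ball $\bar{\mathbb B}_2$ of radius $2$, and a partition of unity $(\pi_l)$ with $\pi_l$ supported in the unit ball $\mathbb B_1$ of the $l$-th chart. In that chart choose a positive function $f_l\in C^\infty(\bar{\mathbb B}_2)$ with $f_l\geq1$ on $E\cap\mathbb B_1$ and $\int f_l\leq C\vartheta^n$. By \cite{CNS}, the problem
\[\det D^2w_l=f_l\quad\text{in }\mathbb B_2,\qquad w_l=0\quad\text{on }\del\mathbb B_2\]
has a smooth convex solution. Alexandrov's estimate \cite[Lemma~9.2]{GT} gives $|w_l|\leq C(\int f_l)^{1/n}\leq C\vartheta$. By convexity, $|Dw_l|\leq C\vartheta$ on $\mathbb B_1$. Therefore
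\[\hn^2(\pi_lw_l)=\pi_lD^2w_l+O(\vartheta).\]
Here $D^2w_l\geq0$, and on $E\cap\mathbb B_1$ we have $\s^{ij}D_{ij}w_l\geq n(f_l\det\s^{ij})^{1/n}\geq C^{-1}$. So a fixed multiple of $\sum_l\pi_lw_l$ has the required properties.
\end{proof}

\subsection{Radial profiles}
We choose three parameters, in the order $h$, $\de$, $R$. Let $z_0=z(r_*)$ and $c=\om(z_0)$. Fix $h>0$ so small that $\om$ is defined and strictly decreasing on
\[J=[z_0-h,z_0+2h].\]
For small $\de\in(0,c/8)$ define $z_-<z_0<z_+$ in the interior of $J$ by
\[\om(z_-)=c+\tfrac12\de,\qquad\om(z_+)=c-4\de .\]
Then $z_\pm\to z_0$ as $\de\to0$. Finally, $R$ is taken small in terms of $h$ and $\de$. Constants $C$ are independent of $R$, and $o(1)$ refers to $R\to0$, uniformly in all other variables once $h$ and $\de$ are fixed.

Take $B_i$ and $E$ from Lemma \ref{packing}, and take $w$ from Lemma \ref{corrector} with $\vartheta=CR^{\gamma/n}$. Put
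\[\eta=R^{\gamma/(2n)},\qquad m^\pm=\mu(1\mp\eta).\]
Note that
\begin{equation}\label{scales}
\vartheta=o(\eta),\qquad R=o(\eta),\qquad\eta\log R=o(1).
\end{equation}

On $B_i$ let $\rho$ be the distance from $p_i$. A radial function with slope $-s(\rho)\leq0$ has Hessian $-s'd\rho^2-s\hn^2\rho$, and
\begin{equation}\label{hessrho}
\frac{1-CR^2}\rho(\s-d\rho^2)\leq\hn^2\rho\leq\frac{1+CR^2}\rho(\s-d\rho^2).
\end{equation}
We describe the slope by $y=s/\sqrt{1+s^2}\in[0,1)$, so that
\begin{equation}\label{sy}
s=\sqrt{1+s^2}\,y,\qquad\frac{s'}{1+s^2}=\sqrt{1+s^2}\,y' .
\end{equation}

Choose smooth functions $f^\pm,\zeta$ on $[0,1]$ as follows. Let $f^+\equiv c-\de$. Let $f^-$ be independent of $R$, take values in $[c-3\de,c+\de]$, and satisfy
\[f^-=c+\de\ \text{ on }[0,\tfrac18],\qquad f^-=c-3\de\ \text{ on }[\tfrac14,1].\]
Let $0\leq\zeta\leq1$, with $\zeta=1$ on $[0,1-R]$ and $\zeta=0$ near $1$. For $0<\rho\leq R_i$ define
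\[y^\pm(\rho)=(1+m^\pm)\rho^{-m^\pm}\int_\rho^{R_i}\tau^{m^\pm}(f^\pm\zeta)(\tau/R_i)\,d\tau .\]
These functions vanish near $\rho=R_i$ and satisfy
\begin{equation}\label{ode}
(y^\pm)'+m^\pm\frac{y^\pm}\rho=-(1+m^\pm)(f^\pm\zeta)(\rho/R_i),\qquad0\leq y^\pm\leq2cR_i\left(\frac{R_i}\rho\right)^{m^\pm}.
\end{equation}
They are strictly decreasing where they are positive, and they tend to infinity as $\rho\to0$. Define the \emph{neck radii} $\rho_i^\pm$ by $y^\pm(\rho_i^\pm)=1$.

\begin{lemma}\label{necks}
Let $\bar f^\pm=(1+\mu)\int_0^1\tau^\mu f^\pm(\tau)\,d\tau$. Then
\begin{equation}\label{neck}
(\rho_i^\pm)^\mu=\bigl(\bar f^\pm+o(1)\bigr)R_i^{1+\mu}.
\end{equation}
In particular $\rho_i^-<\rho_i^+$ for small $R$. Moreover,
\begin{equation}\label{height}
\int_{\rho_i^\pm}^{R_i}\frac{y^\pm}{\sqrt{1-(y^\pm)^2}}\,d\rho\leq CR .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ode}, $\rho_i^\pm/R_i=o(1)$. The definition of $y^\pm$ then gives
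\[\rho_i^\pm=\bigl(\bar f^\pm+o(1)\bigr)^{1/m^\pm}R_i^{1+1/m^\pm}.\]
Since $R^2\leq R_i\leq R$, \eqref{scales} shows that $R_i^{1/m^\pm-1/\mu}=1+o(1)$. This proves \eqref{neck}. We have $\bar f^+=c-\de$ and
\[c-3\de\leq\bar f^-\leq c-3\de+4\de\cdot4^{-1-\mu}\leq c-2\de,\]
so $\rho_i^-<\rho_i^+$. Finally, $\rho^{m^\pm}y^\pm$ is nonincreasing, so $y^\pm\leq(\rho_i^\pm/\rho)^{m^\pm}$ for $\rho\geq\rho_i^\pm$. The integrand in \eqref{height} is therefore at most $(2m^\pm\log(\rho/\rho_i^\pm))^{-1/2}$, whose integral is at most $CR_i$.
\end{proof}

\subsection{The initial hypersurface}

\begin{prop}\label{initial}
For small $R$ there is a smooth admissible function $\p_0$ on $\cS$, equal to $z_0$ outside the balls $B_i$ and radial and nonincreasing in $\rho$ on each $B_i$, such that
\begin{gather*}
z_0\leq\p_0\leq z_0+h+CR\quad\text{on }\cS,\\
\p_0\geq z_0+h\quad\text{where }\rho\leq\rho_i^-,\qquad\p_0\leq z_0+CR\quad\text{where }\rho\geq\rho_i^+ .
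\end{gather*}
\end{prop}

\begin{proof}
Fix $i$. Let $\xi(\rho)$ be smooth and nondecreasing, with $\xi=0$ for $\rho\leq\rho_i^-$ and $\xi=1$ for $\rho\geq\rho_i^+$. Put
\[s_*=h\Big/\int_0^{\rho_i^+}\xi\,d\rho,\qquad y_*=\frac{s_*}{\sqrt{1+s_*^2}}<1 .\]
Choose a smooth, concave, nondecreasing function $\Theta$ on $[0,\infty)$ with $\Theta(0)=0$, $\Theta'\leq1$ and $\Theta=y_*$ on $[1,\infty)$. On $B_i$ define
\[y=\Theta(y^+),\qquad s=\frac{\xi y}{\sqrt{1-y^2}},\qquad\p_0=z_0+\int_\rho^{R_i}s .\]
The slope vanishes near $\rho=0$ and near $\rho=R_i$, so $\p_0$ is smooth on $\cS$. For $\rho\leq\rho_i^+$ we have $s=s_*\xi$, and everywhere $y\leq y^+$. The height bounds now follow from \eqref{height}.

Outside the balls the graph is a slice, hence admissible. On $B_i$, \eqref{k} and \eqref{hessrho} give the eigenvalues
\[k_1=\om+\frac{s'}{1+s^2},\qquad k_j\geq\om+(1-CR^2)\frac s\rho>0\quad(j\geq2),\]
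where $\om=\om(\p_0)$ and $k_1$ belongs to the radial direction. For $\rho\leq\rho_i^+$ we have $s'\geq0$, so all $k_j$ are positive.

For $\rho\geq\rho_i^+$ we have $\xi=1$ and $\om=c+o(1)$. Concavity gives $\Theta(y^+)\geq\Theta'(y^+)y^+$, so by \eqref{ode}
\[y'+m^+\frac y\rho\geq\Theta'(y^+)\left((y^+)'+m^+\frac{y^+}\rho\right)\geq-(1+\mu)(c-\de).\]
With \eqref{sy} and $\sqrt{1+s^2}\leq1+s$ we obtain
\begin{align*}
k_1+\mu\min_{j\geq2}k_j&\geq(1+\mu)\om-(1+\mu)(c-\de)\sqrt{1+s^2}+\mu(\eta-CR^2)\frac s\rho\\
&\geq(1+\mu)\bigl(\de-o(1)\bigr)+s\left(\frac{\mu\eta}{2R}-(1+\mu)c\right).
\end{align*}
This is positive by \eqref{scales}. Hence $k[\p_0]\in\G$ by \eqref{cone}.
\end{proof}

\subsection{The barrier}
Let $D=\cS\setminus\bigcup_iB(p_i,\rho_i^-)$. On $D$ define
\[\chi=\int_\rho^{R_i}\frac{y^-}{\sqrt{1-(y^-)^2}}\quad\text{in }B_i\cap D,\qquad\chi=0\quad\text{outside the balls }B_i .\]
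For a constant $\Lambda$, independent of $R$ and fixed in the next proof, put
\[\psi=\chi+\Lambda w .\]
This function is continuous on the compact set $D$ and smooth in its interior $D^\circ$. By \eqref{height} and Lemma \ref{corrector}, $\psi=o(1)$.

\begin{prop}\label{barrier}
There is a function $\varpi(\de)>0$, independent of $R$ and tending to $0$ as $\de\to0$, such that the following holds for small $R$. If $z\in[z_-,z_+]$ is a constant and $z+\psi$ is admissible at a point $p\in D^\circ$, then
\[z<z_+\qquad\text{and}\qquad F(k[z+\psi])\leq\varpi(\de)\quad\text{at }p .\]
\end{prop}

\begin{proof}
Write $\om=\om(z+\psi(p))=\om(z)+o(1)$ and $\hat g=\s+d\psi\otimes d\psi$.

We first exclude $p\in E$. On $E$, \eqref{ode} and \eqref{hessrho} give $|\hn\chi|\leq CR$ and $|\hn^2\chi|\leq C$. Hence $\s\leq\hat g\leq2\s$ there for small $R$. Since $\hn^2w+C\vartheta\s\geq0$, we get
\[\hat g^{ij}\hn_{ij}w\geq\tfrac12\hat\Delta w-C\vartheta\geq\tfrac12-o(1).\]
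Therefore
\[\sum_jk_j=n\om-\hat g^{ij}\hn_{ij}\psi\leq C-\Lambda\bigl(\tfrac12-o(1)\bigr),\]
with $C$ independent of $\Lambda$. We fix $\Lambda$ so that this is negative. As $H>0$ on $\G$, it follows that $p\notin E$.

So $p$ lies in some $B_i$ with $\rho_i^-<\rho<(1-R)R_i$, where $\zeta=1$. Let $s=y^-/\sqrt{1-(y^-)^2}$. Then $s'<0$, and
\[-\hn^2\psi\leq s'd\rho^2+(1+CR^2)\frac s\rho(\s-d\rho^2)+C\vartheta\s .\]
Since $\hat g\geq\s$, all eigenvalues $k_j$ are at most
\[\ell:=\om+C\vartheta+(1+CR^2)\frac s\rho .\]
Next, $\hat g(\del_\rho,\del_\rho)\leq1+(s+C\vartheta)^2\leq(1+C\vartheta)^2(1+s^2)$. Testing \eqref{k} with $\del_\rho$ and using $s'<0$, we see that the smallest eigenvalue is at most
\[k_*:=\om+C\vartheta+(1-C\vartheta)\frac{s'}{1+s^2}.\]
By \eqref{sy} and \eqref{ode}, with $f^-=f^-(\rho/R_i)$,
\begin{align*}
k_*+\mu\ell&=(1+\mu)(\om+C\vartheta)-(1-C\vartheta)(1+m^-)\sqrt{1+s^2}\,f^-\\
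&\qquad-\bigl((1-C\vartheta)m^--\mu(1+CR^2)\bigr)\frac s\rho .
\end{align*}
Since $m^-=\mu(1+\eta)$, \eqref{scales} shows that the coefficient in the last bracket is positive and that $(1-C\vartheta)(1+m^-)\geq1+\mu$. Admissibility at $p$ implies $(k_*,\ell,\dots,\ell)\in\G$. So \eqref{cone} gives
\begin{equation}\label{key}
0<k_*+\mu\ell\leq(1+\mu)\bigl(\om(z)-f^-(\rho/R_i)+o(1)\bigr).
\end{equation}

We draw three conclusions from \eqref{key}. First, $z\neq z_+$, because $\om(z_+)=c-4\de$ and $f^-\geq c-3\de$. Second, $k_*+\mu\ell\leq4n\de$, because $\om(z)\leq c+\de/2$ and $1+\mu\leq n$. Third, $\rho>R_i/8$, because $f^-=c+\de$ on $[0,1/8]$.

The last fact and \eqref{ode} give $y^-\leq2c\,8^{2n}R_i$. Hence $\ell\leq\ell_0$, where $\ell_0$ depends only on $n$ and $c$. By the monotonicity of $F$,
\[F(k[z+\psi])\leq\varpi(\de):=\sup_{0<\ell\leq\ell_0}F(4n\de-\mu\ell,\ell,\dots,\ell).\]
By \eqref{cone} and the uniform continuity of $F$ on compact subsets of $\bar\G$, we have $\varpi(\de)\to0$ as $\de\to0$.
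\end{proof}

\begin{prop}\label{blow}
Let $\e>0$. If first $\de$ and then $R$ are sufficiently small, the solution of \eqref{scalar} with initial value $\p_0$ has $T^*\leq\e$.
\end{prop}

\begin{proof}
Let $\beta_0=\max_J|\beta|$ and $t_1=z_+-z_-$. Choose $\de$ so small that
\begin{equation}\label{choice}
t_1\leq\e,\qquad(1+\beta_0)t_1\leq\frac h2,\qquad\frac{\min_J\alpha}{\varpi(\de)}\geq1+\beta_0 .
\end{equation}
Suppose that $T^*>t_1$, and consider the Lipschitz function
\[m(t)=\min_D\bigl(\p(t,\cdot)-\psi\bigr),\qquad0\leq t\leq t_1 .\]
We have $m(0)=z_0+o(1)\in(z_-,z_+)$.

By \eqref{scalar}, $\del_t\p\geq-\beta_0$ whenever $\p\in J$. On $\del D$ we have $\p_0\geq z_0+h$. Hence, for $t\leq t_1$,
\[\p-\psi\geq z_0+h-\beta_0t_1-o(1)>z_0+t_1>z_+\quad\text{on }\del D .\]
So whenever $m(t)\in[z_-,z_+]$, every minimum point $p$ lies in $D^\circ$. At such a point $\p$ touches $m(t)+\psi$ from above, so the ordered eigenvalues satisfy
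\[k_j[\p]\leq k_j[m(t)+\psi].\]
In particular $m(t)+\psi$ is admissible at $p$. Proposition \ref{barrier} gives $m(t)\neq z_+$ and $F(k[\p])\leq\varpi(\de)$ at $p$. By \eqref{scalar} and \eqref{choice}, $\del_t\p\geq1$ at $p$.

It follows that $m$ never reaches $z_+$, and that $m'\geq1$ for almost every $t$ with $m(t)\in[z_-,z_+]$. But then $z_+>m(t_1)\geq m(0)+t_1>z_-+t_1=z_+$, a contradiction.
\end{proof}

\section{Proofs of the main theorems}\label{sec:pf}

\begin{prop}\label{crit}
If $F$ has a positive lower bound along \eqref{flow} on $[0,T^*)$, then the flow converges.
\end{prop}

\begin{proof}
By \eqref{barriers} and Propositions \ref{grad} and \ref{Abound}, $\p$ is bounded in $C^2$. Since $F$ vanishes on $\del\G$, the vector $k[\p]$ stays in a compact subset of $\G$. So \eqref{scalar} is uniformly parabolic, and its right hand side is convex in $\hn^2\p$. Krylov's $C^{2,\alpha}$-estimate \cite{Kry} and Schauder theory give uniform bounds on all derivatives, and $T^*=\infty$.

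With $F=F(k[\p])$ and $\om=\om(\p)$, we write the equation as
\[\del_t\p=\frac{F(\om,\dots,\om)-F}{\om F}+\frac nF|\hn\p|^2=a^{ij}\hn_{ij}\p+b^i\hn_i\p .\]
Here $a^{ij}$ is obtained by integrating the derivative of $F$ along the segment from $k[\p]$ to $(\om,\dots,\om)$. These segments lie in a compact subset of $\G$, so the coefficients are bounded and uniformly elliptic. Apply the Krylov--Safonov Harnack inequality \cite{Kry} on $[t,t+1]\times\cS$ to the nonnegative solutions $\max\p(t,\cdot)-\p$ and $\p-\min\p(t,\cdot)$, and add the results. Since $\cS$ is closed and connected, we get
\[\osc\p(t,\cdot)\leq C\bigl(\osc\p(t,\cdot)-\osc\p(t+1,\cdot)\bigr).\]
So the oscillation decays exponentially. By \eqref{barriers}, $\p$ tends exponentially to a constant. Interpolation gives exponential convergence in every $C^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{singular}]
In Section \ref{sec:sing} take $h$ so small that the graph of $\p_0$ lies in $[r_*,r_*+\e]\times\cS$, and apply Proposition \ref{blow}. For the flow \eqref{flow}, the gradient and the curvature are bounded by Propositions \ref{grad} and \ref{Abound}. The infimum of $F$ on $[0,T^*)$ is zero by Proposition \ref{crit}.
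\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{small}]
Propositions \ref{Fgeneral} and \ref{crit} prove Theorem \ref{small}. They also show that (i) implies (iii) in Theorem \ref{main}, for every $\G$. Clearly (iii) implies (ii). If $\G\neq\G_+$, then (ii) implies (i) by Theorem \ref{singular}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
Convergence follows from Propositions \ref{Fsphere} and \ref{crit}. Now let $\G\neq\G_+$ and $\theta<1$. Choose $r_*,\e>0$ with $r_*+\e<\pi/2$ and $\cos(r_*+\e)\geq\theta$. The graph given by Theorem \ref{singular} satisfies $u+\cos r>\theta$, and its flow becomes singular.
\end{proof}

The last result of this section shows that Theorem \ref{singular} fails for $\G=\G_+$ in every warped product.

\begin{cor}\label{poscone}
Let $\G=\G_+$ and let $I\subset(a,b)$ be a compact interval. Then the flow \eqref{flow} converges for every admissible graph in $I\times\cS$ whose oscillation is sufficiently small in terms of $N$ and $I$.
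\end{cor}

\begin{proof}
Admissibility means $\hn^2\p<\om(\s+d\p\otimes d\p)$. With $K=\max_I\la'$ this gives $\hn^2e^{-K\p}\geq-C\s$, where $C=C(N,I)$. Integrating along geodesics of length one bounds $|\hn\p|$. So $u$ has a positive lower bound depending only on $N$ and $I$, and Theorem \ref{small} applies.
\end{proof}

\section{The area inequality}\label{sec:area}

\begin{proof}[Proof of Corollary \ref{area}]
Let $F=H$ and $\G=\{H>0\}$, so that $\mu=n-1$. If $\la''\geq0$, we argue as in \cite{SX}. Along \eqref{flow},
\[\frac d{dt}|M_t|=\int_{M_t}\frac{\Delta\Phi}{\la'}=\int_{M_t}\frac{\la\la''}{\la'^2}|\n r|^2\geq0 .\]
The inequality follows from Theorem \ref{main} and \eqref{barriers}.

Suppose instead that $\la''(r_*)<0$, and let $M$ be the graph of $\p_0$ from Proposition \ref{initial}. Its area element is $\la^nv$ times that of $\s$. The part of $M$ over the complement of the balls $B(p_i,\rho_i^+)$ has area at least $\la(z_0)^n|\cS|-o(1)$, because $\rho_i^+=o(R_i)$. By \eqref{neck} and Lemma \ref{packing},
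\[\sum_i|\bbS^{n-1}|(\rho_i^-)^{n-1}=\bigl(\bar f^-+o(1)\bigr)\sum_i|\bbS^{n-1}|R_i^n\geq n(c-3\de)|\cS|-o(1).\]
Since $v\geq|\hn\p_0|$, the coarea formula shows that the part of $M$ over the annuli $\{\rho_i^-<\rho<\rho_i^+\}$ has area at least
\[n(c-3\de)|\cS|\int_{z_0}^{z_0+h}\la^n\,dz-o(1).\]
On the other hand, $\max\p_0=z_0+h+o(1)$ and $d\la^n/dz=n\om\la^n$. Therefore
\[|M|-|\cS|\,\la(\max_Mr)^n\geq n|\cS|\int_{z_0}^{z_0+h}(c-3\de-\om)\la^n\,dz-o(1).\]
As $\om<c$ on $(z_0,z_0+h]$, the right hand side is positive if first $\de$ and then $R$ are small.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} B.~Andrews, \emph{Pinching estimates and motion of hypersurfaces by curvature functions}, J. Reine Angew. Math. \textbf{608} (2007), 17--33.

\bibitem{BGL} S.~Brendle, P.~Guan and J.~Li, \emph{An inverse curvature type hypersurface flow in space forms}, preprint.

\bibitem{CNS} L.~Caffarelli, L.~Nirenberg and J.~Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations I. Monge--Amp\`ere equation}, Comm. Pure Appl. Math. \textbf{37} (1984), 369--402.

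\bibitem{DL} S.~Ding and G.~Li, \emph{Locally constrained flows and geometric inequalities in sphere}, arXiv:2403.07281.

\bibitem{Ger90} C.~Gerhardt, \emph{Flow of nonconvex hypersurfaces into spheres}, J. Differential Geom. \textbf{32} (1990), 299--314.

\bibitem{Ger06} C.~Gerhardt, \emph{Curvature problems}, International Press, 2006.

\bibitem{GT} D.~Gilbarg and N.~Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{GL} P.~Guan and J.~Li, \emph{A mean curvature type flow in space forms}, Int. Math. Res. Not. (2015), no.~13, 4716--4740.

\bibitem{HL} Y.~Hu and H.~Li, \emph{Geometric inequalities for static convex domains in hyperbolic space}, Trans. Amer. Math. Soc. \textbf{375} (2022), 5587--5615.

\bibitem{HLW} Y.~Hu, H.~Li and Y.~Wei, \emph{Locally constrained curvature flows and geometric inequalities in hyperbolic space}, arXiv:2002.10643.

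\bibitem{Kap} N.~Kapouleas, \emph{Minimal surfaces in the round three-sphere by doubling the equatorial two-sphere, I}, J. Differential Geom. \textbf{106} (2017), 393--449.

\bibitem{Kry} N.~V. Krylov, \emph{Nonlinear elliptic and parabolic equations of the second order}, Reidel, 1987.

\bibitem{LM} H.~B. Lawson and M.-L. Michelsohn, \emph{Embedding and surrounding with positive mean curvature}, Invent. Math. \textbf{77} (1984), 399--419.

\bibitem{LWZ} T.~Luo, Y.~Wei and R.~Zhou, \emph{Alexandrov--Fenchel inequalities for convex domains in the sphere}, arXiv:2609.13829.

\bibitem{MS} M.~Makowski and J.~Scheuer, \emph{Rigidity results, inverse curvature flows and Alexandrov--Fenchel type inequalities in the sphere}, arXiv:1307.5764.

\bibitem{Sch13} J.~Scheuer, \emph{The inverse mean curvature flow in warped cylinders of non-positive radial curvature}, arXiv:1312.5662.

\bibitem{Sch17} J.~Scheuer, \emph{Inverse curvature flows in Riemannian warped products}, arXiv:1712.09521.

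\bibitem{SX} J.~Scheuer and C.~Xia, \emph{Locally constrained inverse curvature flows}, Trans. Amer. Math. Soc. \textbf{372} (2019), 6771--6803. Statement numbers refer to arXiv:1708.06125.

\bibitem{Urb} J.~Urbas, \emph{On the expansion of starshaped hypersurfaces by symmetric functions of their principal curvatures}, Math. Z. \textbf{205} (1990), 355--372.

\bibitem{Vet} J.~V\'etois, \emph{Convergence result and blow-up examples for the Guan--Li mean curvature flow on warped product spaces}, arXiv:1705.10839.

\bibitem{Zhou} H.~Zhou, \emph{Inverse mean curvature flows in warped product manifolds}, arXiv:1609.09665.

\end{thebibliography}

\end{document}
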